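# A short proof of global existence and convergence for the prescribed $Q$-curvature flow

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The uniformization theorem provides a metric of constant Gauss curvature in each conformal class on a closed surface. On a closed manifold $(M,g_0)$ of even dimension $n$, the corresponding problem concerns the $Q$-curvature. The Laplacian is replaced by the Paneitz operator $P_0$, constructed in this generality by C. R. Graham, R. Jenne, L. Mason and G. Sparling [11]. This is a self-adjoint differential operator with leading term $(-\Delta_0)^{n/2}$ which annihilates constants. For $g=e^{2w}g_0$ one has
$$P=e^{-nw}P_0,\qquad Q=e^{-nw}(Q_0+P_0w).$$
In particular, the number
$$\kappa=\int_M Q\,dV$$
depends only on the conformal class. For the standard sphere it equals $(n-1)!\,\omega_n$, where $\omega_n$ is the volume of $S^n$.

In dimension four, metrics of constant $Q$-curvature were studied variationally by T. Branson, S.-Y. A. Chang and P. Yang [3], [6]. Given a smooth positive function $f$, S. Brendle [4] introduced the flow
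$$\frac{\partial}{\partial t}g=-\Big(Q-\frac{\overline Q\,f}{\overline f}\Big)g, \tag{1}$$
where the bars denote mean values with respect to $g$. We give a simpler proof of his main result [4, Theorem 1.1].

**Theorem 1.1.** *Let $(M,g_0)$ be a closed manifold of even dimension $n$, and let $f$ be smooth and positive. Suppose that $P_0\ge0$, that its kernel contains only the constants, and that*
$$\kappa<(n-1)!\,\omega_n .$$
*Then, for every smooth initial metric conformal to $g_0$, equation (1) has a unique smooth solution on $[0,\infty)$. As $t\to\infty$, this solution converges in $C^\infty$ to a conformal metric satisfying*
$$\frac Qf=\frac{\overline Q}{\overline f}.$$

The monotonicity of the energy readily bounds $w$ in $H^{n/2}$. The difficulty is to pass from this critical norm to a pointwise bound. In [4], one differentiates $\int_M(P_0w)^2\,dV_0$ and estimates two families of multilinear terms by interpolation, which gives an $H^n$ bound on finite time intervals. A further family of multilinear terms is estimated to control higher derivatives. A separate continuity argument for large times is then needed to obtain uniform bounds. The later works of A. Fardoun and R. Regbaoui [9] and of Y. Bi and J. Li [2] rely on this argument.

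We work instead with the single quantity
$$y(t)=\frac14\int_M\Big(Q-\frac{\overline Q\,f}{\overline f}\Big)^2dV,$$
which is integrable in time by the energy identity. We apply the Adams inequality to $\partial_tw$ as well as to $w$. Together with Jensen's inequality, this gives
$$\frac{d}{dt}\log\log(e+y)\le C\,y, \tag{2}$$
without any pointwise information on $w$. Hence $y$ is bounded on the whole interval of existence, and the pointwise bound follows. This one step replaces both the $H^n$ estimate and the continuity argument. Higher derivatives are then controlled by the same linear estimate that gives short-time existence, so no multilinear estimates remain.

The energy estimate and the evolution equation for $y$ are taken from [4], which builds on the integral methods of X. Chen and M. Struwe for surfaces (see [17]). The new step is (2). Absorbing a logarithmic loss in a Gronwall argument is an idea of V. Yudovich [18] and of H. Brezis and T. Gallouet [5]. The closest relative of our inequality (9) that we know of is the weighted logarithmic Ladyzhenskaya inequality of B. Desjardins [7] for fluids of variable density. Convergence is obtained, as in [4], by the method of L. Simon [15], which we write out in full. For $f=1$, P. T. Ho and S. Lee [12] used that method to study the rate of convergence.

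Besides textbook facts on Sobolev spaces, elliptic operators and the inverse function theorem, we use three results, each stated where it is needed: the linear parabolic Schauder estimate, the Adams inequality for powers of the Laplacian, and the finite-dimensional Łojasiewicz inequality.

Section 2 contains the evolution equations and Section 3 the energy estimate. Inequality (2) is proved in Section 4. We deduce global existence in Section 5 and convergence in Section 6.

## 2. The evolution equations for $w$ and $y$

The hypotheses are conformally invariant, and if $g(t)$ solves (1), then so does $c^2g(c^{-n}t)$ for $c>0$. We may therefore assume that $g_0$ is the initial metric and has volume one. All norms refer to $g_0$, and constants $C$ are independent of time. Put
$$D[v]=\int_M v\,P_0v\,dV_0,\qquad \lambda[v]=\frac{\kappa}{\int_M fe^{nv}\,dV_0}.$$
The energy
$$E[v]=\frac12D[v]+\int_MQ_0\,v\,dV_0-\frac\kappa n\log\int_Mfe^{nv}\,dV_0$$
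has $L^2$ gradient
$$G[v]=P_0v+Q_0-\lambda[v]\,fe^{nv}.$$
With $g=e^{2w}g_0$, $dV=e^{nw}dV_0$ and $u=\partial_tw$, the flow becomes
$$2e^{nw}u=-G[w],\qquad w(0)=0. \tag{3}$$
Equivalently,
$$\partial_tw+a[w]\,P_0w=b[w],\qquad a[w]=\tfrac12e^{-nw},\quad b[w]=\tfrac12\big(\lambda[w]f-e^{-nw}Q_0\big).$$

We first recall why this equation is solvable for a short time. For a compact interval $I$ and a noninteger $\sigma>0$, let $X^\sigma(I)$ be the parabolic Hölder space $C^{\sigma,\sigma/n}(M\times I)$. The maps $v\mapsto a[v]$ and $v\mapsto b[v]$ are bounded and Lipschitz on bounded subsets of $X^\sigma(I)$. The following linear result is due to V. Solonnikov [16]; see [13, Theorems 2.3 and 2.4] for closed manifolds.

**Schauder estimate.** *Let $I$ have length at most $2$, let $a,b\in X^\sigma(I)$, and suppose that $a\ge a_0>0$. Then $\partial_tz+aP_0z=b$ has a unique solution $z\in X^{\sigma+n}(I)$ which vanishes at the initial time, and*
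$$\|z\|_{X^{\sigma+n}}\le C\,\|b\|_{X^\sigma}. \tag{4}$$
*The constant depends only on $(M,g_0)$, $\sigma$, $a_0$ and an upper bound for $\|a\|_{X^\sigma}$.*

For $v$ in the closed unit ball of $X^{1/2}([0,\tau])$, $\tau\le1$, let $Sv$ be the solution corresponding to $a[v]$ and $b[v]$. Applying (4) to $Sv$ and to $Sv-Sv'$ gives
$$\|Sv\|_{X^{n+1/2}}\le C,\qquad \|Sv-Sv'\|_{X^{n+1/2}}\le C\|v-v'\|_{X^{1/2}}.$$
If $z(0)=0$, integration in time gives $\|z\|_{X^{1/2}}\le C\tau^{1/2}\|\partial_tz\|_{X^{1/2}}$. Thus $S$ is a contraction of the unit ball for small $\tau$. Its fixed point solves (3), and is smooth by repeated use of the Schauder estimate. Every smooth solution lies in this ball for small $\tau$, which gives uniqueness. From now on, $w$ denotes the solution on its maximal interval $[0,T)$.

Since $\int_MG[w]\,dV_0=0$, equation (3) implies
$$\int_Mu\,dV=0,\qquad \int_MdV=1.$$
Hence $\min f\le\int_Mf\,dV\le\max f$, and $\lambda=\lambda[w]$ is bounded. Moreover, $y=\int_Mu^2\,dV$ and
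$$\frac d{dt}E[w]=\int_MG[w]\,u\,dV_0=-2y. \tag{5}$$
The time derivative of (3) reads
$$2e^{nw}(\partial_tu+nu^2)=-P_0u+(\lambda'+n\lambda u)fe^{nw},\qquad \lambda'=-n\lambda\,\frac{\int_Mfu\,dV}{\int_Mf\,dV}.$$
We multiply by $u$ and integrate. As $y'=\int_M(2u\,\partial_tu+nu^3)\,dV$, the result is
$$y'=-D[u]-n\int_Mu^3\,dV+n\lambda\int_Mfu^2\,dV+\lambda'\int_Mfu\,dV.$$
The last two terms are at most $Cy$, so that
$$y'\le-D[u]+n\int_M|u|^3\,dV+Cy. \tag{6}$$

## 3. Boundedness of $w$ in $H^{n/2}$

Write $D_*[\phi]=\int_M\phi\,(-\Delta_0)^{n/2}\phi\,dV_0$ and
$$\beta=\frac{n(2\pi)^n}{\omega_{n-1}}=\frac12\,n!\,\omega_n.$$
We use the inequality of D. Adams [1], in the form proved for closed manifolds by L. Fontana [10].

**Adams inequality.** *There is a constant $C$ such that every smooth $\phi\not\equiv0$ with $\int_M\phi\,dV_0=0$ satisfies*
$$\int_M\exp\Big(\frac{\beta\,\phi^2}{D_*[\phi]}\Big)\,dV_0\le C. \tag{7}$$

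To replace $D_*$ by $D$, we use the familiar splitting into low and high frequencies (compare [8]). The hypotheses on $P_0$ and Gårding's inequality show that $D^{1/2}$ is equivalent to the $H^{n/2}$ norm on functions with $\int_M\phi\,dV_0=0$.

**Lemma 3.1.** *For each $\gamma>\frac1{4\beta}$ there is a constant $C_\gamma$ such that*
$$\log\int_Me^{|\phi|}\,dV_0\le\gamma D[\phi]+C_\gamma$$
*for all smooth $\phi$ with $\int_M\phi\,dV_0=0$.*

*Proof.* Let $\varepsilon>0$. Since $|D_*[\psi]-D[\psi]|\le C\|\psi\|_{H^{n/2}}\|\psi\|_{H^{n/2-1}}$, interpolation gives $A>0$ such that
$$D_*[\psi]\le(1+\varepsilon)D[\psi]+A\|\psi\|_{L^2}^2\quad\text{for all }\psi.$$
Write $\phi=\phi_1+\phi_2$, where $\phi_1$ is the projection onto the eigenspaces of $P_0$ with eigenvalues in $(0,A/\varepsilon]$. Then $D[\phi]=D[\phi_1]+D[\phi_2]$ and $D_*[\phi_2]\le(1+2\varepsilon)D[\phi]$. Since $\phi_1$ lies in a fixed finite-dimensional space,
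$$\sup|\phi_1|\le CD[\phi]^{1/2}\le\varepsilon D[\phi]+C.$$
If $\phi_2\not\equiv0$, we also have
$$|\phi_2|\le\frac{\beta\,\phi_2^2}{D_*[\phi_2]}+\frac{D_*[\phi_2]}{4\beta}.$$
By (7), the assertion holds with $\gamma=\varepsilon+\frac{1+2\varepsilon}{4\beta}$. $\square$

**Proposition 3.2.** *On $[0,T)$ we have*
$$\|w\|_{H^{n/2}}\le C,\qquad\int_Me^{3nw}\,dV_0\le C,\qquad\int_0^Ty\,dt\le C.$$

*Proof.* Let $\kappa_+=\max\{\kappa,0\}$. Since $\kappa_+<(n-1)!\,\omega_n=2\beta/n$, we can fix $\gamma>\frac1{4\beta}$ with $n\gamma\kappa_+<\frac12$. Put $m=\int_Mw\,dV_0$. The volume constraint, Jensen's inequality and Lemma 3.1 give
$$0\le-m=\frac1n\log\int_Me^{n(w-m)}\,dV_0\le n\gamma D[w]+C. \tag{8}$$
The logarithmic term in $E[w]$ is bounded. Therefore, by (5),
$$
\begin{aligned}
E[0]\ge E[w]&\ge\frac12D[w]+\kappa m+\int_MQ_0(w-m)\,dV_0-C\\
&\ge\Big(\frac12-n\gamma\kappa_+\Big)D[w]-CD[w]^{1/2}-C.
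\end{aligned}
$$
Thus $D[w]$ and $E[w]$ are bounded, and so is $m$ by (8). This proves the first estimate. The second follows from Lemma 3.1 applied to $3n(w-m)$, and the third from (5). $\square$

## 4. Boundedness of $y$

We must absorb the cubic term in (6). The first step is to transfer Lemma 3.1, with a worse constant, to the evolving measure.

**Lemma 4.1.** *There is a constant $K\ge1$, independent of $t$, such that*
$$\int_Me^{|\phi|}\,dV\le Ke^{KD[\phi]}$$
*for all smooth $\phi$ with $\int_M\phi\,dV=0$.*

*Proof.* Write $\phi=\psi+c$, where $c$ is constant and $\int_M\psi\,dV_0=0$. Then $c=-\int_M\psi\,dV$, so $e^{|c|}\le\int_Me^{|\psi|}\,dV$ by Jensen's inequality. Hence
$$\int_Me^{|\phi|}\,dV\le\Big(\int_Me^{|\psi|}\,dV\Big)^2\le\int_Me^{2nw}\,dV_0\,\int_Me^{2|\psi|}\,dV_0.$$
The first factor is bounded by Proposition 3.2. Lemma 3.1 applies to the second, and $D[\psi]=D[\phi]$. $\square$

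**Proposition 4.2.** *Inequality (2) holds, and $y\le C$ on $[0,T)$.*

*Proof.* Fix a time at which $y>0$, and let $s>0$. We apply Jensen's inequality to the probability measure $y^{-1}u^2\,dV$, then the inequality $x^2\le e^x$ for $x\ge0$, and then Lemma 4.1 with $\phi=2su$:
$$\exp\Big(\frac sy\int_M|u|^3\,dV\Big)\le\frac1y\int_Mu^2e^{s|u|}\,dV\le\frac1{s^2y}\int_Me^{2s|u|}\,dV\le\frac K{s^2y}\,e^{4Ks^2D[u]}.$$
Taking logarithms, we find
$$\int_M|u|^3\,dV\le4Ksy\,D[u]+\frac ys\log\frac K{s^2y}.$$
The choice $s=(4nKy)^{-1}$ gives
$$n\int_M|u|^3\,dV\le D[u]+4n^2K\,y^2\log(16n^2K^3y). \tag{9}$$
When (9) is inserted into (6), the terms $D[u]$ cancel, leaving
$$y'\le C\,y\,(e+y)\log(e+y).$$
By (6), this also holds when $y=0$. This proves (2). Since $\int_0^Ty\,dt\le C$, integrating (2) bounds $y$. $\square$

## 5. Boundedness of $w$ in $C^k$

**Proposition 5.1.** *We have $T=\infty$, and $\sup_{t\ge0}\|w(t)\|_{C^k}<\infty$ for every $k$.*

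*Proof.* Equation (3) can be written as $P_0w=-Q_0+(\lambda f-2u)e^{nw}$. By Hölder's inequality and Propositions 3.2 and 4.2,
$$\int_M|ue^{nw}|^{3/2}\,dV_0\le y^{3/4}\Big(\int_Me^{3nw}\,dV_0\Big)^{1/4}\le C.$$
Thus both $P_0w$ and $w$ are bounded in $L^{3/2}$. The elliptic $L^p$ estimate and the Sobolev embedding, which applies because $n-\frac{2n}3>\frac12$, give
$$\|w\|_{C^{1/2}}\le C\|w\|_{W^{n,3/2}}\le C.$$
In particular, $\|\partial_tw\|_{L^2}^2\le Cy\le C$. Let $0<h=|t-t'|\le1$. Comparing $w$ with its average over the ball $B_r(x)$ of radius $r=h^{1/n}$, we obtain
$$|w(x,t)-w(x,t')|\le Cr^{1/2}+Cr^{-n/2}h\le Ch^{1/(2n)}.$$

Fix $\tau\in(0,1]$ with $2\tau<T$. We have shown that
$$\sup_{0\le t_0<T-2\tau}\|w\|_{X^\sigma([t_0,t_0+2\tau])}<\infty \tag{10}$$
for $\sigma=\frac12$. Suppose that (10) holds for some noninteger $\sigma$. The function $z=(t-t_0)w$ vanishes at $t_0$ and satisfies
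$$\partial_tz+a[w]P_0z=(t-t_0)\,b[w]+w.$$
By (4), $w$ is bounded in $X^{\sigma+n}([t_0+\tau,t_0+2\tau])$, uniformly in $t_0$. Since $w$ is smooth on $M\times[0,2\tau]$, this gives (10) for $\sigma+n$. By induction, all derivatives of $w$ are bounded on $M\times[0,T)$.

If $T$ were finite, $w$ would extend smoothly to $t=T$. Restarting the flow from $g(T)$ would then contradict the maximality of $T$. $\square$

## 6. Convergence

Since $y$ is integrable, there are times $t_j\to\infty$ with $y(t_j)\to0$. By Proposition 5.1, we may assume that $w(t_j)$ converges in $C^\infty$ to a function $w_\infty$. As $w$ is bounded, (3) shows that the quantities
$$y^{1/2},\qquad\|u\|_{L^2},\qquad\|G[w]\|_{L^2} \tag{11}$$
are uniformly comparable. Hence $G[w_\infty]=0$, which means that the metric $e^{2w_\infty}g_0$ satisfies $Q/f=\overline Q/\overline f$.

To show that the whole flow converges, we follow L. Simon [15] and reduce to the following theorem of S. Łojasiewicz [14].

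**Łojasiewicz inequality.** *If $\Gamma$ is real analytic near $0\in\mathbf R^d$, then there are $\theta\in(0,\frac12]$ and $C$ such that $|\Gamma(\xi)-\Gamma(0)|^{1-\theta}\le C|\nabla\Gamma(\xi)|$ for all $\xi$ near $0$.*

**Lemma 6.1.** *There are $\theta\in(0,\frac12]$ and a neighborhood $U$ of $w_\infty$ in $H^n$ such that*
$$|E[v]-E[w_\infty]|^{1-\theta}\le C\|G[v]\|_{L^2}\quad\text{for all }v\in U.$$

*Proof.* Since $H^n$ is a Banach algebra, the maps $E:H^n\to\mathbf R$ and $G:H^n\to L^2$ are real analytic. The linearization $L$ of $G$ at $w_\infty$ is symmetric, being the Hessian of $E$, and differs from $P_0$ by a bounded operator on $L^2$. Its kernel $N$ is therefore finite-dimensional, and $L+\Pi:H^n\to L^2$ is an isomorphism, where $\Pi$ is the $L^2$ projection onto $N$. By the analytic inverse function theorem, the map
$$\Phi(v)=G[v]+\Pi(v-w_\infty)$$
has an analytic local inverse $\Psi$ with $\Psi(0)=w_\infty$. Define $\Gamma(\xi)=E[\Psi(\xi)]$ for small $\xi\in N$.

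For $v$ close to $w_\infty$, put $\xi=\Pi(v-w_\infty)$ and $\tilde v=\Psi(\xi)$. Since $\Psi$ is locally Lipschitz,
$$\|v-\tilde v\|_{H^n}\le C\|\Phi(v)-\xi\|_{L^2}=C\|G[v]\|_{L^2}.$$
Since $G$ is locally Lipschitz, its $L^2$ norm is at most $C\|G[v]\|_{L^2}$ on the segment from $v$ to $\tilde v$. Consequently,
$$|E[v]-\Gamma(\xi)|\le C\|G[v]\|_{L^2}^2,\qquad|\nabla\Gamma(\xi)|\le C\|G[\tilde v]\|_{L^2}\le C\|G[v]\|_{L^2}.$$
The Łojasiewicz inequality for $\Gamma$, which is trivial if $N=0$, now gives
$$|E[v]-E[w_\infty]|\le C\|G[v]\|_{L^2}^2+C\|G[v]\|_{L^2}^{1/(1-\theta)}.$$
As $1/(1-\theta)\le2$ and $G[v]$ is small, the lemma follows. $\square$

*Proof of Theorem 1.1.* It remains to prove that $w(t)\to w_\infty$ in $C^\infty$. By interpolation and Proposition 5.1,
$$\|w(t)-w_\infty\|_{H^k}^2\le C_k\|w(t)-w_\infty\|_{L^2}$$
for every $k$. It therefore suffices to prove convergence in $L^2$. For the same reason, there is $\delta>0$ such that $w(t)\in U$ whenever $\|w(t)-w_\infty\|_{L^2}\le\delta$.

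The function $F(t)=E[w(t)]-E[w_\infty]$ is nonincreasing and tends to $0$. If it vanishes at some time, then the flow is stationary from then on by (5), and we are done. Otherwise (5), (11) and Lemma 6.1 give
$$-\frac d{dt}F^\theta=2\theta F^{\theta-1}y\ge\frac1C\,\|\partial_tw\|_{L^2}$$
whenever $w(t)\in U$. Hence, for $t\ge t_j$,
$$\|w(t)-w_\infty\|_{L^2}\le\|w(t_j)-w_\infty\|_{L^2}+CF(t_j)^\theta, \tag{12}$$
provided that $\|w-w_\infty\|_{L^2}\le\delta$ on $[t_j,t]$.

The right-hand side of (12) tends to $0$ as $j\to\infty$. Once it is less than $\delta$, there can be no first time after $t_j$ at which the left-hand side equals $\delta$. Thus, for large $j$, (12) holds for all $t\ge t_j$. Letting $j\to\infty$ completes the proof. $\square$

## References

[1] D. Adams, A sharp inequality of J. Moser for higher order derivatives, *Ann. of Math.* **128** (1988), 385–398.

[2] Y. Bi and J. Li, The prescribed $Q$-curvature flow for arbitrary even dimension in a critical case, arXiv:2106.03137.

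[3] T. Branson, S.-Y. A. Chang and P. Yang, Estimates and extremals for zeta function determinants on four-manifolds, *Comm. Math. Phys.* **149** (1992), 241–262.

[4] S. Brendle, Global existence and convergence for a higher order flow in conformal geometry, *Ann. of Math.* **158** (2003), 323–343.

[5] H. Brezis and T. Gallouet, Nonlinear Schrödinger evolution equations, *Nonlinear Anal.* **4** (1980), 677–681.

[6] S.-Y. A. Chang and P. Yang, Extremal metrics of zeta function determinants on 4-manifolds, *Ann. of Math.* **142** (1995), 171–212.

[7] B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier–Stokes equations, *Comm. Partial Differential Equations* **22** (1997), 977–1008.

[8] Z. Djadli and A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, *Ann. of Math.* **168** (2008), 813–858.

[9] A. Fardoun and R. Regbaoui, $Q$-curvature flow for GJMS operators with non-trivial kernel, arXiv:1203.3035.

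[10] L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, *Comment. Math. Helv.* **68** (1993), 415–454.

[11] C. R. Graham, R. Jenne, L. Mason and G. Sparling, Conformally invariant powers of the Laplacian, I: Existence, *J. London Math. Soc.* **46** (1992), 557–565.

[12] P. T. Ho and S. Lee, Convergence rate of the $Q$-curvature flow, arXiv:2407.08757.

[13] H. Huang, The Cauchy problem for fully nonlinear parabolic systems on manifolds, arXiv:1506.05030.

[14] S. Łojasiewicz, *Ensembles semi-analytiques*, I.H.É.S. lecture notes, 1965.

[15] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* **118** (1983), 525–571.

[16] V. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, *Trudy Mat. Inst. Steklov.* **83** (1965), 3–163.

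[17] M. Struwe, Curvature flows on surfaces, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) **1** (2002), 247–274.

[18] V. Yudovich, Non-stationary flows of an ideal incompressible fluid, *Zh. Vychisl. Mat. i Mat. Fiz.* **3** (1963), 1032–1066.
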